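# Dimensional crossover and clogging in the confined lattice Lorentz gas at finite density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a tracer hopping among immobile obstacles of density $n$ on a cylinder of $L$ lanes. Its velocity autocorrelation function has been known to first order in $n$, where it crosses over from $t^{-2}$ to $t^{-3/2}$. We determine it at small but finite density, with a remainder bounded uniformly in time. The $t^{-3/2}$ tail survives only up to a time proportional to $n^{1-L}$, far below the clogging time $n^{-2L}$. It is then overtaken by a slower tail $t^{-1/2}$, which ends in a stretched exponential. If the channel is conditioned to be open, the $t^{-3/2}$ tail persists, and we obtain its exact amplitude at every density. Proofs are given in the appendices.

*Introduction.*— Tracking a probe particle is a standard way to measure the properties of a crowded material. In pores and narrow channels the probe feels the confinement as well as the crowders, and even in equilibrium its motion has a long memory. The velocity autocorrelation function (VACF) decays as $t^{-d/2}$ in a $d$-dimensional fluid [1], and as $-t^{-(d+2)/2}$ among frozen scatterers [2]. For the planar lattice Lorentz gas, the VACF [3] and the response to a force [4] have been calculated to first order in the obstacle density $n$.

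Squarcini, Tinti, Illien, Bénichou and Franosch [5,6] extended this solution to a cylinder of $L$ lanes. They found a dimensional crossover from $t^{-2}$ to $t^{-3/2}$ at times of order $L^2$. As they point out, their method does not reach finite $n$, where the channel is eventually blocked.

Results beyond first order exist in related settings. Phenomenological mode-coupling theory expresses tail amplitudes through static fluctuations of the medium [7]. Single chains have been treated by a low-frequency expansion for random hopping rates [8], and exactly for randomly broken bonds [9]. For bond percolation on a ladder conditioned to percolate [10], an invariance principle and the Einstein relation are known [11]. To our knowledge, neither the finite-density VACF of the cylinder nor the range of validity of the first-order result has been established.

In this Letter we address both questions. For small finite $n$ we follow the VACF through the dimensional crossover and through two further crossovers that are invisible at first order. For the channel conditioned to be open, we prove the one-dimensional tail at every $0<n<1$ and find its amplitude without expanding in $n$.

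*Model.*— The tracer moves on $\mathbb Z\times\mathbb Z_L$, $L\ge2$, with sites $\mathbf r=(x,y)$. Each site independently carries an obstacle with probability $n$. A column without obstacles is called empty. The tracer jumps at rate $1/4$ along each bond between free sites, and for $L=2$ the transverse bonds are double. There is no external force.

On these bonds set $\nabla u(\mathbf r,\mathbf r')=u(\mathbf r')-u(\mathbf r)$ and $\operatorname{div}I(\mathbf r)=\sum_{\mathbf r'}I(\mathbf r,\mathbf r')$. The generator is $\mathcal L=\frac14\operatorname{div}\nabla$, and the local drift is $b=\mathcal Lx$. Brackets average over the disorder, a uniformly chosen free starting site, and the walk. Reversibility gives $\langle\Delta x(t)\,b(\mathbf r(t))\rangle=-\langle b(\mathbf r(0))\,\Delta x(t)\rangle$. Hence, for $t>0$,

$$Z(t)=\frac12\frac{d^2}{dt^2}\langle\Delta x(t)^2\rangle=-\langle b\,e^{t\mathcal L}b\rangle .\tag{1}$$

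This *unconditioned channel* is the model of Ref. [5]. That work computes $Z_1(t)=\lim_{n\to0}Z(t)/n$ and finds $Z_1(t)\sim-A_Lt^{-3/2}$, where

$$A_L=\frac{8}{\sqrt\pi\,LC_L^2},\qquad C_L=-4+\frac4L\sum_{q=1}^{L-1}\sinh\omega_q,\qquad \cosh\omega_q=2-\cos\frac{2\pi q}{L}.\tag{2}$$

We also consider the *open channel*. It is obtained by conditioning on a free path between two columns and sending these columns to $\pm\infty$. The tracer then starts on the spanning cluster, and all other sites are discarded.

*Solution strategy.*— We work with the resolvent corrector $\chi=(s-\mathcal L)^{-1}b$, familiar from homogenization theory [12]. By Eq. (1),

$$S(s):=\langle\chi^2\rangle=-\int_0^\infty t\,Z(t)\,e^{-st}dt .\tag{3}$$

A mean-square approximation of $\chi$ therefore gives the tail directly, with no cancellation against the diffusion coefficient.

To construct one, we cut the channel at special columns $x_j$, called *seams*. There are two cases.

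- **(O)** In the open channel, a seam is a column whose only free site is $y=0$.
- **(U)** In the unconditioned channel at small $n$, a seam is a column such that all columns within distance $K=\lceil(\ln n)^2\rceil$ of it are empty.

Block $B_j$ consists of the free sites with $x_{j-1}<x\le x_j$, their bonds, and the bonds to seam $j-1$. Its length is $\ell_j=x_j-x_{j-1}$. The blocks are independent and identically distributed (Appendix A), and $\mathsf E$ denotes their expectation.

A block is *broken* if no path joins its two seams, and *intact* otherwise. Let $p$ be the probability of being broken, so that $p=0$ in (O). For an intact block, let $m$ be the number of its sites connected to the seams. Let $r$ be the resistance between the seams, each held at uniform potential, with conductance $1/4$ per bond. Bars and variances refer to intact blocks, and

$$\xi=\ell/\bar\ell-r/\bar r .$$

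Put $v=1$ in (O) and $v=n$ in (U). Constants $C,c,s_0>0$ may depend on $L$ and $n$ in (O), but only on $L$ in (U). The sign $\lesssim$ means an inequality up to a factor $C$ in (O), and up to $CK^C$ in (U).

**Proposition.** *Let $|\arg s|\le3\pi/4$ and $0<|s|\le s_0$. Write $z=\sqrt{s\bar r\bar m}=2\sinh\theta$ and $g(X)=\tanh X-X/\cosh^2X$. Then*

$$S(s)=\frac{\bar m\,\bar\ell^2}{\mathsf E|B|}\left[\frac{\operatorname{Var}\xi}{4z}+\frac{p}{z^3}\sum_{N\ge0}p(1-p)^Ng\big((N+1)\theta\big)\right]+\delta S,\tag{4}$$

*where $|\delta S|\lesssim|z|^{-1/2}\mathcal R$ and $\mathcal R=v+p|z|^{-2}$.*

The proof (Appendix B) expands in the fluctuations of the blocks, in the spirit of Ref. [8], and bounds the remainder by an energy estimate on the full lattice. No relation between $s$ and $n$ is assumed, which makes the results uniform in time.

*Discussion.*— A minimal clog is a closed ring of $L$ obstacles, one per lane. The density of such clogs along the axis is, to leading order,

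$$\lambda=T_L\,n^L .$$

Here $T_L=3,7,19,\dots$ for $L=2,3,4,\dots$ is the constant term of $(u^{-1}+1+u)^L$. Define

$$\Phi(\tau)=\int_0^\infty dy\,e^{-y}\sum_{k\in\mathbb Z}(-1)^ke^{-k^2y^2/\tau}.\tag{5}$$

This function describes a homogeneous line with randomly placed reflectors, the continuum limit of the chain in Ref. [9]. It satisfies $0<\Phi\le1$ and $\Phi(0^+)=1$. Poisson summation and Laplace's method give $\ln\Phi(\tau)\sim-\frac32(\pi^2\tau/2)^{1/3}$ for large $\tau$.

**Theorem 1.** *For every $L\ge2$ there are $n_0,C>0$ such that, in the unconditioned channel, for all $n<n_0$ and all $t\ge1$,*

$$\left|Z(t)-nZ_1(t)+\frac{\lambda}{4\sqrt{\pi t}}\,\Phi(\lambda^2t)\right|\le Cn^{1/12}\left(nt^{-3/2}+\lambda t^{-1/2}\right).\tag{6}$$

The function $-Z_1$ is bounded above and below by multiples of $t^{-3/2}$ for $t\ge1$. The relative error in Eq. (6) is therefore $O(n^{1/12})$ up to any fixed multiple of the clogging time $\lambda^{-2}$.

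The two terms become equal much earlier, at

$$t_\times=\frac{32}{L\,T_L\,C_L^2}\;n^{1-L}.\tag{7}$$

Thus the first-order theory holds uniformly for $t\ll t_\times$ and fails at $t_\times$. Beyond that time the decay becomes *slower*:

$$Z(t)\simeq-\frac{T_L\,n^L}{4\sqrt{\pi t}},\qquad n^{1-L}\ll t\ll n^{-2L}.\tag{8}$$

For two lanes, $t_\times=(3+2\sqrt2)/(3n)$, whereas $\lambda^{-2}=1/(9n^4)$.

The separation of scales has a simple interpretation. Isolated obstacles contribute a term of order $nt^{-1/2}$ to the time-dependent diffusion coefficient. Clogs reduce it by an amount of order $\lambda\sqrt t$, the fraction of tracers that have met one. At $t_\times$ this fraction is only of order $n^{(L+1)/2}$. Clogs therefore dominate the VACF while the mean-square displacement still looks diffusive.

When clogs are excluded, the one-dimensional tail is the true asymptotic decay at all densities.

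**Theorem 2.** *In the open channel, for every $L\ge2$ and every $0<n<1$,*

$$Z(t)=-\frac{\sigma^2\sqrt D}{4\sqrt\pi}\,t^{-3/2}+O(t^{-7/4}),\qquad D=\frac{\bar\ell^2}{\bar r\,\bar m},\qquad\sigma^2=\bar\ell\operatorname{Var}\xi>0.\tag{9}$$

Here $D$ is the series-law diffusion coefficient, and $\sigma^2$ measures the fluctuations of the resistance along the channel. The amplitude has the structure anticipated by mode-coupling theory [7].

For two lanes all ingredients are explicit. By symmetry, every column with one obstacle can serve as a seam. A block then has $k$ empty columns and ends in the same lane ($+$, $k\ge0$) or in the other lane ($-$, $k\ge1$). Appendix A gives

$$P(k,\pm)=\frac{1-u}{1+u}\,u^k,\qquad u=\frac{\sqrt{1+4n(1-n)}-1}{2n},$$

$$\ell=k+1,\qquad m=2k+1,\qquad r=2k+4+2\sqrt2\,\big[\tanh\big(k\ln(1+\sqrt2)\big)\big]^{\pm1}.\tag{10}$$

At low density this yields $D=[1-(1+2\sqrt2)n]/4+O(n^2)$ and $\sigma^2=2(1+\sqrt2)^2n+O(n^2)$. These reproduce the mobility and the tail amplitude of Ref. [5].

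It remains to describe the limit $t\to\infty$ in the presence of clogs.

**Theorem 3.** *In the unconditioned channel, for every $L\ge2$ and $0<n<1$, there are $c_\pm>0$ such that $e^{-c_+t^{1/3}}\le-Z(t)\le e^{-c_-t^{1/3}}$ for large $t$. As $n\to0$, one can take $c_\pm=\frac32(\pi^2\lambda^2/2)^{1/3}[1+o(1)]$.*

The exponent follows from the known Lifshitz-tail mechanism for finite percolation clusters [13]. The constant shows that the decay of $\Phi$ also governs the limit in which $t\to\infty$ is taken first.

*Summary and conclusions.*— At small finite density, the VACF of the confined lattice Lorentz gas passes through the sequence

$$t^{-2}\;\to\;t^{-3/2}\;\to\;t^{-1/2}\;\to\;e^{-ct^{1/3}},$$

with crossovers at times of order $L^2$, $n^{1-L}$ and $n^{-2L}$. The first step, visible for large $L$, is the one found in Ref. [5]. Theorem 1 shows that it survives at finite density and supplies the other two. In the open channel the $t^{-3/2}$ tail persists, with amplitude (9). The proof of Theorem 2 needs only a finite connected cross section, so it also covers hard walls and three-dimensional pores.

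The error exponents have not been optimized, and the constants in Theorem 1 depend on $L$. We have not treated wide channels at fixed density or nonlinear driving.

## Appendix A: Statistics of the blocks

Comparison with the empty cylinder and with a single path gives, for every intact block,

$$1\le m\le L\ell,\qquad 4\ell/L\le r\le4L\ell .$$

In (U) we call a block *plain* if it is a single empty column. In (O) no block is called plain. We show that, for each fixed $a$,

$$\mathsf E[\ell^a;\text{ not plain}]\lesssim v,\qquad\mathsf E[\ell^a\mid\text{broken}]\lesssim1,\tag{A1}$$

the second bound being needed only in (U).

*Case (O).* We use a transfer matrix, as is standard for conditioned percolation [10,11]. The state of a column records its free sites, their connections through the region on the left, and which class is connected to the left end. Keep the states that can be reached from a seam and in which this class is nonempty. The left boundary condition amounts to prefixing an empty column, which is such a state.

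Appending a column with its Bernoulli weight defines a finite nonnegative matrix. A seam has only one possible state. Every state leads to it through an empty column, and it leads to itself, so the matrix is primitive. Let $e^{-\alpha}$ be its Perron eigenvalue.

By the Perron–Frobenius theorem, the conditioned measures converge to a stationary irreducible finite Markov chain. The blocks are its excursions from the seam state. They are therefore independent, $\ell$ has an exponential tail, and the probability of an intact block is its Bernoulli weight times $e^{\alpha\ell}$. This proves (A1).

A one-column block has $r/\ell=4$, while long blocks with empty interior have $r/\ell\to4/L$. Hence $\operatorname{Var}\xi>0$.

For $L=2$, set $u=(1-n)^2e^\alpha$. The block $(k,\pm)$ has probability $nu^{k+1}/(1-n)$, and normalization gives $nu^2+u=1-n$. For $k\ge1$ the resistance has three parts:

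- The two bonds at the seams contribute $8$.
- The lane-even part of the current contributes $2(k-1)$.
- The lane-odd potential solves $f_{i+1}+f_{i-1}=6f_i$ and contributes $2\sqrt2\,[\tanh(k\ln(1+\sqrt2))]^{\pm1}-2$.

For $k=0$ one has $r=4$. This proves Eq. (10).

*Case (U).* When columns are read from left to right, the positions $x_j+K$ are renewal times, so the blocks are independent. A non-plain block consists of $K$ empty columns, a group of obstacles without $2K+1$ consecutive empty columns, and $K+1$ empty columns. A given block with $k$ obstacles has probability $n^k(1-n)^{L\ell-k}$, and $\ell\le(2K+2)k$ if $k\ge1$. Each successive obstacle must lie among the next $L(2K+2)$ sites, so

$$P(\text{at least }k\text{ obstacles})\le(CnK)^k.\tag{A2}$$

A broken block needs an obstacle in every lane. Suppose there is exactly one per lane. The left part of one lane touches the right part of a neighboring lane exactly when their obstacles are at least two columns apart. The block is thus broken exactly when all neighboring offsets lie in $\{-1,0,1\}$. The offsets sum to zero, so there are $T_L$ such patterns. Together with (A2), this proves (A1) and

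$$p=\lambda\,[1+O(nK^L)],\qquad \bar\ell,\ \ \bar m/L,\ \ \bar rL/4,\ \ \mathsf E|B|/L=1+O(nK).\tag{A3}$$

To find $\operatorname{Var}\xi$, place a single obstacle at the origin of the infinite cylinder. Let $\mathbf e=(1,0)$, and let $\mathcal G$ be the Green's function of $-\operatorname{div}\nabla$ on the empty cylinder. On the axis,

$$\mathcal G(x,0)=\frac1L\Big[-\frac{|x|}2+\sum_{q=1}^{L-1}\frac{e^{-\omega_q|x|}}{2\sinh\omega_q}\Big].$$

Consider the potential $V=x+Q[\mathcal G(\mathbf r-\mathbf e)-\mathcal G(\mathbf r+\mathbf e)]$. It vanishes on column $0$, so the transverse bonds of the obstacle carry no current. It is harmonic on the punctured lattice if the source $Q$ compensates the removed longitudinal bond, that is, if $Q=V(\mathbf e)$. This condition reads

$$Q=1+Q[\mathcal G(\mathbf 0)-\mathcal G(2\mathbf e)]=1+Q(1-C_L/4),$$

so $Q=4/C_L$. Far from the obstacle, $V=x\pm Q/L+O(e^{-c|x|})$.

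By the maximum principle, a one-obstacle block has $r=(4/L)(\ell+2Q/L)+O(e^{-cK})$. Hence $\xi=-8/(LC_L)+O(nK^2)$ for these blocks, which have total probability $nL[1+O(nK)]$. Plain blocks have $\xi=O(nK)$, and all other blocks are controlled by (A2). Therefore

$$\operatorname{Var}\xi=\frac{64\,n}{LC_L^2}\,[1+O(nK^3)].\tag{A4}$$

## Appendix B: Proof of the Proposition

*1. Energy estimate.* For site or bond fields that are covariant under shifts of the block sequence, let $\|f\|^2=\mathsf E\sum_{B_0}|f|^2$. Summation by parts holds by stationarity, and $\langle f\rangle=\mathsf E\sum_{B_0}f/\mathsf E|B|$.

Given a trial field $\phi$ and a trial current $I$, define the residuals

$$f_{\rm s}=\operatorname{div}I-s\phi,\qquad f_{\rm b}=I-\tfrac14\nabla(x+\phi).$$

Then $(s-\mathcal L)(\chi-\phi)=f_{\rm s}-\operatorname{div}f_{\rm b}$. Multiply by the complex conjugate of $\chi-\phi$ and sum by parts. In our sector, $|sa+a'|\ge c(|s|a+a')$ for $a,a'\ge0$, so

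$$\|\chi-\phi\|^2\le C\left(|s|^{-2}\|f_{\rm s}\|^2+|s|^{-1}\|f_{\rm b}\|^2\right).\tag{B1}$$

*2. The effective chain.* A *run* is a maximal sequence of $N\ge0$ intact blocks, labeled $1,\dots,N$, with seams $0,\dots,N$. In (O) there is a single bi-infinite run. We approximately solve

$$J_{j+1}-J_j=s\,m_j\phi_j,\qquad\phi_j-\phi_{j-1}+\ell_j=r_jJ_j,\qquad J_0=J_{N+1}=0,$$

with the convention $m_0=\bar m$ at the left end of a finite run.

Put $\phi_j=\bar\ell\,\psi_{2j}/z$ and $J_j=\bar\ell\,\psi_{2j-1}/\bar r$. The system becomes $(zM-\partial)\psi=zU$ on $0\le k\le2N$, where $(\partial\psi)_k=\psi_{k+1}-\psi_{k-1}$, $\psi_{-1}=\psi_{2N+1}=0$, and

$$M_{2j}=m_j/\bar m,\qquad M_{2j-1}=r_j/\bar r,\qquad U_{2j}=0,\qquad U_{2j-1}=\ell_j/\bar\ell .$$

Write $M=1+\delta M$, $U=\bar U+\delta U$ and $G=z(z-\partial)^{-1}$. Our approximation is $\psi=\psi^{(0)}+\psi^{(1)}+\psi^{(2)}$, with

$$\psi^{(0)}=G\bar U,\qquad\psi^{(1)}=G\zeta,\qquad\psi^{(2)}=-G\,\delta M\,\psi^{(1)},\qquad\zeta=\delta U-\delta M\,\psi^{(0)}.$$

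It obeys $(zM-\partial)\psi=zU+z\varepsilon$, where $\varepsilon=\delta M\,\psi^{(2)}$. Equivalently,

$$J_{j+1}-J_j=s\,m_j\phi_j-\frac{\bar\ell z}{\bar r}\,\varepsilon_{2j},\qquad\phi_j-\phi_{j-1}+\ell_j=r_jJ_j-\bar\ell\,\varepsilon_{2j-1}.\tag{B2}$$

On the whole line the kernel is

$$G^\infty_{kk'}=\pm\frac{z\,e^{-\theta|k-k'|}}{2\cosh\theta},$$

with the minus sign exactly when $k-k'$ is positive and odd. On a finite run, the boundary conditions are met by extending any source with $\zeta_{-2-k}=(-1)^k\zeta_k$ and period $4(N+1)$.

For small $s_0$ we have $|\arg\theta|\le7\pi/16$. Set $\kappa=|z|+1/(N+1)$ and $d_k=\min(k,2N-k)$. Summing over the images gives

$$\sum_{k'}|G_{kk'}|\le C,\qquad|G_{kk'}|\le C\kappa\,e^{-c|z||k-k'|},\qquad|G_{kk'}-G^\infty_{kk'}|\le C\kappa\,e^{-c|z|d_k}.\tag{B3}$$

With $X=(N+1)\theta$, substitution shows that

$$\psi^{(0)}_k=1-\frac{\cosh[\theta(k-N)]}{\cosh X}\quad(k\text{ odd}),\qquad\psi^{(0)}_k=-\frac{\sinh[\theta(k-N)]}{\cosh X}\quad(k\text{ even}).\tag{B4}$$

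In particular, $|\psi^{(0)}_k-\bar U_k|\le Ce^{-c|z|d_k}$. In (O), simply $G=G^\infty$, $\psi^{(0)}=\bar U$ and $\kappa=|z|$.

*3. Moments.* Condition on the positions of the broken blocks. The variables $\delta M$ and $\zeta$ are centered, independent between blocks, and bounded by $C\ell$. On plain blocks they are $O(nK)$. By (A1), their absolute moments are $\lesssim v$, also when weighted by $\ell^a$.

By (B3), $\sum_{k'}|G_{kk'}|^2\le C\kappa$, so $\psi^{(1)}_k$ has mean square $\lesssim v\kappa$. Next consider

$$\psi^{(2)}_k=-\sum_{k',k''}G_{kk'}\,\delta M_{k'}\,G_{k'k''}\,\zeta_{k''}.$$

The terms with $k',k''$ in the same block have total mean $\lesssim v\kappa$ and variance $\lesssim v\kappa^3$. The remaining terms are orthogonal unless they involve the same pair of blocks, so they have mean square $\lesssim v^2\kappa^2$.

A weight $\ell_i^a$ is independent of all terms that do not involve block $i$. The terms that do involve it lack one summation and contribute $\lesssim v\kappa^2$. Thus, for any intact block $i$,

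$$\mathsf E\,\ell_i^a|\psi^{(1)}_k|^2\lesssim v\kappa,\qquad\mathsf E\,\ell_i^a|\psi^{(2)}_k|^2\lesssim v\kappa^2,\qquad\mathsf E\,\ell_i^a|\psi_k|^2\lesssim1.\tag{B5}$$

In (U), a given seam lies in a run of $N$ blocks with probability $(N+1)p^2(1-p)^N$, at a uniform position. Hence

$$\mathsf E\kappa=|z|+p,\qquad \mathsf E\kappa^2\le2|z|^2+2p,\qquad \mathsf Ee^{-c|z|d}\le Cp/|z| .$$

Averaging (B4) and (B5) gives, for the indices $k$ of an intact block $j$,

$$\mathsf E\,\ell_j^a|\psi^{(2)}_k|^2\lesssim|z|^2\mathcal R,\qquad\mathsf E\,\ell_j^a|\psi_{2j}|^2\lesssim|z|\mathcal R,\qquad\mathsf E[\ell_j^a|\psi_k|^2;\,B_j\text{ not plain}]\lesssim v.\tag{B6}$$

The first bound also holds for $\varepsilon_k$, since $|\delta M|\le C\ell$.

*4. Trial fields on the lattice.* Set $\phi=\phi_j$ on seam $j$. In an intact block, extend $x+\phi$ harmonically to the sites connected to the seams. In a broken block, extend $x+\phi$ as a constant from each seam. On *pockets*, meaning sites connected to neither seam, set $x+\phi=x_j$.

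In an intact block, let $I^0$ be the harmonic current pattern normalized to total current $J_j$. Set $I^0=0$ elsewhere. A unit current carries at most $1$ on any bond, so (B2) gives

$$|I^0-\tfrac14\nabla(x+\phi)|\le C|\varepsilon_{2j-1}| .$$

The divergence of $I^0$ is supported on the seams and totals $J_{j+1}-J_j$ on seam $j$. In (O) a seam is a single site. In (U) the current of a plain block is exactly uniform across the lanes. In any other intact block, the nonzero transverse Fourier modes decay at rates $\omega_q$ across the empty columns at each end. Each lane then carries $J_j/L$ at the seams, up to $C\ell_je^{-cK}|J_j|$.

For each intact block $j$, add a current $I^1$ along a spanning tree of its $m_j$ connected sites. Choose it to spread the divergence on seam $j$ evenly over these sites. On each bond,

$$|I^1|\le C|J_{j+1}-J_j|+Ce^{-cK}\big(\ell_j|J_j|+\ell_{j+1}|J_{j+1}|\big),$$

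where the last term is absent in (O). In (U) we have $e^{-cK}\lesssim p\le|z|^2\mathcal R$. With $I=I^0+I^1$, Eqs. (B2), (B5) and (B6) therefore give $\|f_{\rm b}\|^2\lesssim|z|^2\mathcal R$.

The site residual has three contributions.

- **Connected sites of intact blocks.** Here $f_{\rm s}=s(\phi_j-\phi)+O(|z\varepsilon_{2j}|)$. The difference $\phi-\phi_j$ vanishes on plain blocks. Otherwise the maximum principle bounds it by $C\ell_j(1+|\psi_{2j-1}|+|\varepsilon_{2j-1}|)$. By (B6), its squared norm is $\lesssim\mathcal R$, as is that of $\varepsilon/z$.
- **Pockets.** Here $|f_{\rm s}|=|s\phi|\le|s|\ell$, and the contribution to $|s|^{-2}\|f_{\rm s}\|^2$ is $\lesssim v$.
- **Broken blocks.** Both $|\phi|$ and $|f_{\rm s}/s|$ are at most $C(\ell+|\phi'|+|\phi''|)$, where $\phi',\phi''$ are the two seam values. This uses $J_1=s\bar m\phi_0$ at the start of the next run. The seam values are independent of the content of the broken block and have mean square $\lesssim|z|^{-2}$. The contribution is $\lesssim p|z|^{-2}$.

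Equation (B1) now yields $\|\chi-\phi\|^2\lesssim\mathcal R$.

*5. Evaluation.* Number all intact blocks of the channel consecutively, and let $\eta_j=\sum_iG^\infty_{2j,2i-1}\,\xi_i$. The difference $\psi^{(1)}_{2j}-\eta_j$ is a linear combination of centered block variables. By (B3) and (B4), its coefficients are at most $C\kappa e^{-c|z|d_{2j}}$ and have bounded absolute sum. Its mean square, even with a weight $\ell_j^a$, is thus $\lesssim v\,\mathsf E[\kappa e^{-c|z|d}]\lesssim vp$.

Define $\tilde\phi=(\bar\ell/z)(\psi^{(0)}_{2j}+\eta_j)$ on the connected sites of each intact block $j$, and $\tilde\phi=0$ elsewhere. The bounds above give $\|\chi-\tilde\phi\|^2\lesssim\mathcal R$ and $\|\tilde\phi\|^2\lesssim\mathcal R/|z|$. By the Cauchy–Schwarz inequality,

$$\Big|\mathsf E\sum_{B_0}\chi^2-\mathsf E\sum_{B_0}\tilde\phi^2\Big|\lesssim|z|^{-1/2}\mathcal R.\tag{B7}$$

Given the broken positions, $\eta_j$ is centered. It depends on block $j$ through a single term with coefficient $O(|z|)$. Consequently,

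$$\mathsf E\big[m_j(\psi^{(0)}_{2j}+\eta_j)^2\big]=\bar m\big[(\psi^{(0)}_{2j})^2+\mathsf E\eta_j^2\big]+\delta,\qquad|\delta|\lesssim v|z||\psi^{(0)}_{2j}|+v|z|^2 .$$

Summing geometric series gives

$$\mathsf E\eta_j^2=\frac{z\operatorname{Var}\xi}{4\cosh^3\theta},\qquad\sum_{j=0}^N(\psi^{(0)}_{2j})^2=\frac{\tanh X}{\sinh2\theta}-\frac{N+1}{2\cosh^2X}=\frac{g(X)}z+O(|z|).$$

Runs of $N$ blocks occur at rate $p^2(1-p)^N$ per block. After multiplication by $(\bar\ell/z)^2$, these expressions give the two terms of Eq. (4). The corrections from $\delta$, from $\cosh\theta\ne1$, from the $O(|z|)$ term and from omitting the broken blocks are all $\lesssim\mathcal R$. With (B7), this proves the Proposition. ∎

## Appendix C: Proofs of Theorems 1 and 2

Since $\mathcal L$ is self-adjoint and nonpositive,

$$-tZ(t)=\frac1{2\pi i}\int_\Gamma e^{st}S(s)\,ds .$$

The contour $\Gamma$ consists of the arc $|s|=1/t$, $|\arg s|\le3\pi/4$, and the two rays leaving its ends. An error $|s|^{-a}$ in $S$ produces an error at most $Ct^{a-2}$ in $Z$. In the sector, $|S(s)|\le C\langle b^2\rangle|s|^{-2}\le Cv|s|^{-2}$. The estimates for $S$ below therefore extend from $|s|\le s_0$ to the whole contour.

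*Theorem 2.* In (O) we have $p=0$, $\mathsf E|B|=\bar m$ and $z=\bar\ell\sqrt{s/D}$. The Proposition reads

$$S(s)=\frac{\sigma^2\sqrt D}{4\sqrt s}+O(|s|^{-1/4}).$$

Inversion gives Eq. (9). ∎

*Theorem 1.* Represent the geometric variable in Eq. (4) as $N+1=\lceil y/|\ln(1-p)|\rceil$, with $y$ exponentially distributed with unit mean. By (A3),

$$(N+1)\theta=\frac{y\sqrt s}{\lambda}\big[1+O(nK^C+|s|)\big]+O(|s|^{1/2}).$$

The functions $g$, $g'$ and $Xg'$ are bounded for $|\arg X|\le7\pi/16$. Using (A3) and (A4), we obtain

$$\left|S(s)-\frac{8n}{LC_L^2\sqrt s}-\frac{\lambda}{8s^{3/2}}\int_0^\infty e^{-y}g\Big(\frac{y\sqrt s}\lambda\Big)dy\right|\lesssim\big(n+|s|^{1/4}\big)\Big(\frac n{|s|^{1/2}}+\frac\lambda{|s|^{3/2}}\Big).$$

Termwise integration gives

$$\int_0^\infty\frac{e^{-st}}{4\sqrt{\pi t}}\sum_{k\in\mathbb Z}(-1)^ke^{-k^2h^2/t}\,dt=\frac{\tanh(h\sqrt s)}{4\sqrt s}.$$

Minus the $s$-derivative of the right-hand side is $g(h\sqrt s)/(8s^{3/2})$. Taking $h=y/\lambda$ and inverting, we find for all $t\ge1$

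$$\left|Z(t)+nA_Lt^{-3/2}+\frac{\lambda\,\Phi(\lambda^2t)}{4\sqrt{\pi t}}\right|\lesssim\big(n+t^{-1/4}\big)\big(nt^{-3/2}+\lambda t^{-1/2}\big).\tag{C1}$$

Short times are handled by a coupling. The drift $b(\mathbf 0)$ is one quarter of the difference between the obstacle indicators at $-\mathbf e$ and $\mathbf e$. Reflection symmetry then gives

$$Z(t)=-\frac n2\,\big\langle b(\mathbf r(t))\ \big|\ \mathbf r(0)=\mathbf 0,\ \text{obstacle at }-\mathbf e\big\rangle .$$

Compare this with the walk on the cylinder whose only obstacle is at $-\mathbf e$, using the same jump attempts. That walk inspects on average at most $t+2$ sites, including the two needed to evaluate $b$ at the end. The two outcomes agree unless one of these sites holds another obstacle. Since $|b|\le1/4$, the single-obstacle expression is $nZ_1(t)$, and

$$|Z(t)-nZ_1(t)|\le n^2(t+2)/4.\tag{C2}$$

Applying (C1) and (C2) with $n=t^{-3}$ shows that

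$$Z_1(t)=-A_Lt^{-3/2}+O(t^{-7/4}\ln^Ct).\tag{C3}$$

By Eq. (1), $-Z_1$ is nonnegative and nonincreasing, so it is comparable to $t^{-3/2}$ on all of $t\ge1$.

For $1\le t\le n^{-4/11}$, both the right-hand side of (C2) and the clog term are at most $Cn^2t\le Cn^{1/11}\,nt^{-3/2}$. This gives Eq. (6). For $t\ge n^{-4/11}$, Eq. (6) follows from (C1) and (C3), because $t^{-1/4}\le n^{1/11}$ and the logarithms are absorbed by lowering the exponent to $1/12$. ∎

## Appendix D: Proof of Theorem 3

Every cluster $\mathcal C$ is finite. Write $(\cdot,\cdot)$ for the sum over $\mathcal C$, and $\mathcal E(f)=-(f,\mathcal Lf)$. Then $-Z(t)$ is the average of $(b,e^{t\mathcal L}b)/|\mathcal C|$ over the cluster of the starting site. Since $b$ sums to zero on $\mathcal C$, this quantity is at most $e^{-\gamma t}$, where $\gamma$ is the spectral gap. The Cauchy–Schwarz inequality along paths gives $\gamma\ge1/(4|\mathcal C|^2)$.

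*Arbitrary density.* Fully blocked columns give $|\mathcal C|$ an exponential tail, which yields the upper bound. For the lower bound, keep only clusters made of $N$ empty columns between two fully blocked ones. They have probability at least $e^{-CN}$, and their slowest mode gives $(b,e^{t\mathcal L}b)\ge cN^{-1}e^{-\pi^2t/4N^2}$. Now take $N\approx t^{1/3}$.

*Low density.* Fix a small $\epsilon>0$. For a run of $N$ blocks, let $W$ be the total length of its non-plain blocks and of the two broken blocks at its ends. Call the run regular if $W\le\epsilon N$.

By (A2), $\mathsf E[e^{W/K}\mid N]\le C_ne^{CnKN}$, with $C_n$ independent of $N$. For small $n$, a value $W>\epsilon N$ therefore has probability at most $C_ne^{-W/2K}$. Its cluster has at most $2LW/\epsilon$ sites. Irregular runs, and likewise pockets, thus contribute at most $\exp[-c(\epsilon^2t/K^2)^{1/3}]$ for large $t$. This is negligible, because $\epsilon/K\gg\lambda$.

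On the cluster of a regular run, take $f$ with $\mathcal E(f)=1$ and seam averages $f_j$. Let $F_j$ be the sum of $f_i-f_{i-1}$ over plain blocks $i\le j$. Then

$$\tfrac L4\sum_j(F_j-F_{j-1})^2\le1 .$$

The Cauchy–Schwarz inequality along paths through the non-plain blocks gives $f=f_0+F_j+O(\sqrt W)$ in block $j$. The Poincaré inequality on the path $0,\dots,N$ then bounds the centered sum of squares of $f$ by $(1+C\sqrt\epsilon)\,4N^2/\pi^2$. Hence

$$\gamma\ge(1-C\sqrt\epsilon)\,\frac{\pi^2}{4N^2}.\tag{D1}$$

Conversely, take $f=\cos(\pi j/N)$ on seam $j$. Extend it harmonically in intact blocks and as a constant into the broken ones, and center it. Since $r_j\ge4/L$, its Rayleigh quotient is at most $(1+C\epsilon)\pi^2/4N^2$. By (D1), all but a fraction $C\epsilon^{1/4}$ of its spectral weight lies below $(1+\epsilon^{1/4})\pi^2/4N^2$.

The normalized overlap of $f$ with the centered coordinate $x$ has modulus $\sqrt{96}/\pi^2+O(\epsilon)$. So $x$ has weight at least $cN^3$ in the same spectral range. Since $b=\mathcal Lx$,

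$$(b,e^{t\mathcal L}b)\ge cN^{-1}\exp\Big[-(1+\epsilon^{1/4})\frac{\pi^2t}{4N^2}\Big].\tag{D2}$$

Runs occur at rate $p^2(1-p)^N$, and long runs are regular with probability tending to one. Sum the bounds from (D1) and (D2) over $N$ by Laplace's method, using

$$\min_N\Big(\lambda N+\frac{\pi^2t}{4N^2}\Big)=\frac32\Big(\frac{\pi^2\lambda^2t}2\Big)^{1/3}.$$

By (A3), $-\ln(1-p)=\lambda[1+o(1)]$ as $n\to0$. Since $\epsilon$ is arbitrary, the theorem follows. ∎
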